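\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\id}{\operatorname{id}}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Phase diagrams for KMS states]{Phase diagrams for KMS states on the Toeplitz algebras of local homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

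\begin{abstract}
Afsar, an Huef and Raeburn parametrised the KMS states of the gauge action on the Toeplitz algebra of a local homeomorphism at inverse temperatures above a critical value. There the extremal states correspond to the points of the space. We extend their parametrisation to all inverse temperatures, and show that every other extremal state is an explicit limit of point states along a forward orbit. At all but countably many inverse temperatures, the states given by their formula are still dense in the KMS simplex. Each point state exists on its own half-line of inverse temperatures, and these half-lines form a phase diagram. For minimal non-invertible maps we characterise the possible phase diagrams completely, up to pull-back along continuous surjections. For general maps we deduce that the possible sets of critical inverse temperatures are exactly the analytic subsets of $[0,\infty)$ with a least and a greatest element.
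\end{abstract}

\maketitle

\section{Introduction}

The KMS states for an action of $\R$ on a unital $C^*$-algebra form one simplex for each inverse temperature $\beta$, and the way in which this simplex changes often reflects the data from which the algebra was built. For example, when $\beta$ is large the Toeplitz algebra of a finite graph has one extremal KMS$_\beta$ state for each vertex. As $\beta$ decreases, such states disappear in finitely many steps, which are governed by the spectral radii of the components of the graph \cite{aHLRS, Ta}.

Here the data are a compact Hausdorff space $Z$ and a surjective local homeomorphism $h:Z\to Z$. They determine a topological graph $E$, a Toeplitz algebra $\TT(X(E))$ and a Cuntz-Pimsner algebra $\OO(X(E))$, and the gauge actions lift to dynamics $\alpha$ on both algebras. Write
\[
f_\beta(z)=\sum_{n=0}^\infty e^{-\beta n}|h^{-n}(z)|\quad\text{and}\quad
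\beta_c=\limsup_{n\to\infty}\frac1n\ln\max_{z\in Z}|h^{-n}(z)|.
\]
Afsar, an Huef and Raeburn \cite[Theorem~5.1]{AHR} constructed, for $\beta>\beta_c$, an isomorphism $\varepsilon\mapsto\phi_\varepsilon$ of the simplex of measures with $\int f_\beta\,d\varepsilon=1$ onto the KMS$_\beta$ simplex of $\TT(X(E))$. The extremal states are the \emph{point states} $\phi_{z,\beta}$, for which $\varepsilon$ is concentrated at a single point $z$.

Some general results apply when $\beta\leq\beta_c$. Laca and Neshveyev \cite{LN}, following Exel and Laca \cite{EL}, split every KMS state into a part of finite type and a part of infinite type, and Kakariadis \cite{Kak} parametrised the two parts by traces on the coefficient algebra. In our setting the states of finite type are the $\phi_\varepsilon$. Those of infinite type factor through $\OO(X(E))$, and Thomsen \cite{Th1} found bounds for their inverse temperatures. These results leave two questions open. How are the states of infinite type obtained from the point states? And in what patterns can the point states disappear?

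We answer the first question, for metrisable $Z$, in Theorem~\ref{main}. At every $\beta$, each extremal KMS$_\beta$ state is either a point state or a limit
\[
\lim_{n\to\infty}\,\lim_{s\downarrow\beta}\,\phi_{h^n(z),s},
\]
and these limits give an explicit decomposition of every KMS$_\beta$ state. For all but countably many $\beta$, the states $\phi_\varepsilon$ are dense in the KMS$_\beta$ simplex. We also find the exact set of $\beta$ for which they fill it. We need no assumption of expansiveness or transitivity. The inner limit is Patterson's construction \cite{Pat}, which was used in \cite[\S6]{AHR} and analysed for finite graphs by Takeishi \cite{Ta}. The outer limit comes from Martin boundary theory. The closest precedents are the work of Thomsen \cite{Th2,Th3} and Shwartz \cite{Sh} on dissipative conformal measures for non-compact systems, especially countable Markov shifts. Density of the states of finite type was known when the temperature is allowed to vary \cite[Remark~2.11]{LN}; our assertion is at a fixed temperature.

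For the second question we study the \emph{phase diagram} $\{(z,\beta):f_\beta(z)<\infty\}$, which is the set of pairs for which $\phi_{z,\beta}$ exists. Theorem~\ref{phase} characterises the phase diagrams of minimal non-injective maps, up to pull-back along continuous surjections. The only constraints are that the diagram is an $F_\sigma$ set, that it has a smallest vertical section which is open, and that it has a largest section which occurs on a dense set and has a positive end-point. Every such diagram arises from a map of the Cantor set for which $\OO(X(E))$ is simple and has at most one KMS state at each temperature. We then determine, for arbitrary maps of compact metrisable spaces, the possible sets of inverse temperatures at which point states disappear (Corollary~\ref{analytic}). In contrast to the finite sets which occur for finite graphs, they need not even be Borel. Earlier realisation theorems, such as those in \cite{BEH, ET, CV}, prescribe the KMS states by choosing an algebra and a flow from much larger classes. As far as we know, the inverse problem for the systems of \cite{AHR} has not been considered.

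After setting up notation, we study the subinvariance relation in \S\ref{sec:subinv}, and we prove the parametrisation in \S\ref{sec:main}. In \S\ref{sec:graphs} we build topological graphs in which the numbers of paths grow in a prescribed way. The last two sections use these graphs to solve the inverse problems.

\section{Notation and conventions}

\subsection{Local homeomorphisms}
Throughout, $Z$ is a nonempty compact Hausdorff space and $h:Z\to Z$ is a surjective local homeomorphism. Measures are finite, positive, regular and Borel, and $0\in\N$. We define
\[
Lu(z)=\sum_{h(w)=z}u(w)\quad\text{and}\quad \int u\,d(R\mu)=\int Lu\,d\mu .
\]
We write $K_\beta$ for the weak* compact convex set of probability measures $\mu$ satisfying the \emph{subinvariance relation} $R\mu\leq e^\beta\mu$. A measure $\nu$ is \emph{$\beta$-conformal} if $R\nu=e^\beta\nu$.

The functions $L^n1(z)=|h^{-n}(z)|$ are continuous and increase with $n$. Thus $f_\beta(z)\in[1,\infty]$ is lower semicontinuous in $(z,\beta)$, and $f_s\uparrow f_\beta$ as $s\downarrow\beta$. We set
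\[
Z_\beta=\{z:f_\beta(z)<\infty\}\quad\text{and}\quad I(z)=\{\beta:f_\beta(z)<\infty\}.
\]
Since $f_\beta=1+e^{-\beta}Lf_\beta$, we have $h^{-1}(Z_\beta)\subset Z_\beta$. By a \emph{half-line} we mean a set $(t,\infty)$ or $[t,\infty)$ with $t\in\R$. Then $I(z)$ is a half-line contained in $(0,\infty)$, and its end-point is
\[
g(z)=\limsup_{n\to\infty}\frac1n\ln|h^{-n}(z)|\in[0,\beta_c].
\]
We write $g_*(z)=\sup_U\inf_{w\in U}g(w)$, where $U$ runs through the neighbourhoods of $z$. The function $g_*$ is lower semicontinuous, and $g_*\leq g$.

We say that $h$ is \emph{minimal} if every backward orbit $\bigcup_nh^{-n}(z)$ is dense. For infinite metrisable $Z$, this is equivalent to simplicity of the Cuntz-Pimsner algebra \cite{DS}.

\subsection{KMS states}
As in \cite{AHR}, $E$ is the topological graph $(Z,Z,\id,h)$, $X(E)$ is its Hilbert bimodule over $C(Z)$, and $(\psi,\pi)$ is the universal representation in $\TT(X(E))$. The dynamics satisfies $\alpha_t(\psi(x))=e^{it}\psi(x)$ and $\alpha_t\circ\pi=\pi$. A KMS$_0$ state is an $\alpha$-invariant tracial state.

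We use the following case of \cite[Theorems~2.1 and~2.5]{LN}. The formula
\begin{equation}\label{state}
\phi\big(\psi^{\otimes l}(x)\psi^{\otimes m}(y)^*\big)=\delta_{l,m}\,e^{-\beta m}\int\langle y,x\rangle\,d\mu
\end{equation}
gives a bijection between the measures $\mu\in K_\beta$ and the KMS$_\beta$ states $\phi$ of $(\TT(X(E)),\alpha)$, and $\phi$ factors through $\OO(X(E))$ if and only if $\mu$ is $\beta$-conformal. The state $\phi$ is affine in $\mu$ and weak* continuous in $(\mu,\beta)$, so we can work with measures throughout.

In \cite{LN} it is assumed that $\beta>0$, but the other cases follow easily. The proof of \cite[Proposition~4.1]{AHR} shows, for every $\beta$, that a KMS$_\beta$ state restricts to a measure in $K_\beta$. Since $R\mu(Z)\geq\mu(Z)$, the set $K_\beta$ is empty for $\beta<0$, and every $\mu\in K_0$ is $0$-conformal. An invariant trace satisfies \eqref{state} with $\beta=0$. Conversely, for $\mu\in K_0$, letting $\beta\downarrow 0$ in \eqref{state} gives an invariant trace. It factors through $\OO(X(E))$ because the kernel of the quotient map is generated by a positive element on which \eqref{state} takes the value $1-e^{-\beta}R\mu(Z)$ (see the proof of \cite[Theorem~6.1]{AHR}).

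\section{The subinvariance relation at arbitrary inverse temperature}\label{sec:subinv}

We first recall the decomposition of \cite[Proposition~2.4]{LN}. If $R\mu\leq e^\beta\mu$, then the measures $e^{-\beta n}R^n\mu$ decrease, and hence converge in norm to a $\beta$-conformal measure $\nu$. With $\varepsilon=\mu-e^{-\beta}R\mu$, a telescoping sum gives
\begin{equation}\label{wold}
\mu=\sum_{n=0}^\infty e^{-\beta n}R^n\varepsilon+\nu\quad\text{and}\quad\mu(Z)=\int f_\beta\,d\varepsilon+\nu(Z).
\end{equation}
Conversely, suppose that $\int f_\beta\,d\varepsilon<\infty$ and that $\nu$ is $\beta$-conformal. Then \eqref{wold} defines a measure with $\mu-e^{-\beta}R\mu=\varepsilon$, so $\mu$ is subinvariant and determines $(\varepsilon,\nu)$. This argument uses only that $R$ is the adjoint of a positive operator on $C(Z)$.

For $\varepsilon$ in $\Sigma_\beta:=\{\varepsilon:\int f_\beta\,d\varepsilon=1\}$, we write $\phi_\varepsilon$ for the KMS$_\beta$ state given by $(\varepsilon,0)$. When $\beta>\beta_c$, this is the state in \cite[Theorem~5.1]{AHR}. For $z\in Z_\beta$, taking $\varepsilon=f_\beta(z)^{-1}\delta_z$ gives the point state $\phi_{z,\beta}$, whose measure is
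\[
\mu_{z,\beta}=\frac{1}{f_\beta(z)}\sum_{n=0}^\infty e^{-\beta n}\sum_{h^n(w)=z}\delta_w.
\]

Our first result says when the term $\nu$ in \eqref{wold} can be nonzero. For homeomorphisms with a potential, a criterion of a different form appears in \cite{CT}.

\begin{prop}\label{spectrum}
There is a $\beta$-conformal probability measure if and only if $\beta$ belongs to
\begin{equation}\label{defS}
S:=\bigcup_{z\in Z}\,[g_*(z),g(z)].
\end{equation}
The set $S$ is compact. If $\beta\notin S$, then $Z_\beta$ is closed, $f_\beta$ is continuous on $Z_\beta$, and $Z_s=Z_\beta$ for all $s$ near $\beta$.
\end{prop}

Part~\eqref{uniform} of the next lemma is a variant of \cite[Proposition~2.3]{FFN}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item\label{ae} If $\mu\in K_\beta$, then $g\leq\beta$ almost everywhere with respect to $\mu$.
\item\label{uniform} Suppose that $Y$ is closed and $h^{-1}(Y)\subset Y\subset Z_\beta$. Then there are $C,\delta>0$ such that $|h^{-n}(z)|\leq Ce^{(\beta-\delta)n}$ for all $z\in Y$ and $n\in\N$.
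\end{enumerate}
\end{lemma}

\begin{proof}
For $s>\beta$ we have $\int f_s\,d\mu\leq\sum_ne^{(\beta-s)n}<\infty$, and this gives \eqref{ae}.

For \eqref{uniform}, we may suppose that $Y$ is nonempty. Write $P=e^{-\beta}L$ and $M_m=\max_YP^m1$. Since $P^n1\to0$ pointwise on the compact set $Y$, there exists $N$ such that each $z\in Y$ satisfies $P^n1(z)<\frac12$ for some $n\in\{1,\dots,N\}$. For this $n$ and $m\geq N$, the inclusion $h^{-n}(z)\subset Y$ gives $P^m1(z)=P^n(P^{m-n}1)(z)\leq\frac12M_{m-n}$. Thus $M_m\leq\frac12\max\{M_{m-1},\dots,M_{m-N}\}$, and by induction $M_m\leq C2^{-m/N}$ for a suitable $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spectrum}]
Let $S'$ be the set of $\beta$ for which there is a $\beta$-conformal probability measure. By weak* compactness, $S'$ is closed.

Suppose that $\beta\notin S$. Then $\{g_*\leq\beta\}=\{g\leq\beta\}=\{g<\beta\}$, so this set is closed and equals $Z_\beta$. By Lemma~\ref{basic}, a $\beta$-conformal measure $\nu$ is concentrated on $Z_\beta$, and $e^{-\beta n}L^n1\to0$ uniformly there. Thus $\nu(Z)=\int e^{-\beta n}L^n1\,d\nu\to0$, and $\beta\notin S'$.

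Now suppose that $\beta\notin S'$, and choose $s_0<\beta<s_1$ such that $[s_0,s_1]$ misses $S'$. On the compact set $\{(\mu,s):s\in[s_0,s_1],\ \mu\in K_s\}$, the mass of $\mu-e^{-s}R\mu$ is continuous and positive, and hence is at least $1/M$ for some $M$. For $\mu=\mu_{z,s}$ this mass is $1/f_s(z)$. So for $s\in[s_0,s_1]$ the set $Z_s=\{f_s\leq M\}$ is closed. Lemma~\ref{basic}\eqref{uniform} then shows that $f_s$ is continuous on $Z_s$ and that $g<s$ on $Z_s$.

If $t:=g(z)$ were in $[s_0,s_1)$, we would have $f_t(z)=\lim_{s\downarrow t}f_s(z)\leq M$, and hence $g(z)<t$. So $g$ takes no values in $[s_0,s_1)$, and for $s\in(s_0,s_1)$ we have $Z_s=\{g<s_0\}=\{g<s_1\}$. Since this set is closed, every $z$ satisfies either $g(z)<s_0$ or $g_*(z)\geq s_1$. Thus $\beta\notin S$. We have shown that $S=S'$, which is a closed subset of $[0,\beta_c]$.
\end{proof}

\begin{cor}\label{extremes}
The function $g$ attains its minimum, and $K_\beta$ is nonempty if and only if $\beta\geq\min g$. Among the half-lines $I(z)$ there are a largest and a smallest, and the smallest is $(\beta_c,\infty)$.
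\end{cor}

\begin{proof}
Since $S$ is closed and contains $g(Z)$, it contains $\inf g$. The sets $K_\beta$ increase with $\beta$, so the first sentence follows from Lemma~\ref{basic}\eqref{ae}. Only two half-lines have end-point $\min g$, so there is a largest $I(z)$. Every $I(z)$ contains $(\beta_c,\infty)$. If they all contained $\beta_c$, then Lemma~\ref{basic}\eqref{uniform} with $Y=Z$ would contradict the definition of $\beta_c$.
\end{proof}

\section{KMS states at all inverse temperatures}\label{sec:main}

In this section $Z$ is metrisable. We call $z$ \emph{$\beta$-regular} if $g(h^n(z))\leq\beta$ for all $n$, if $f_\beta(h^n(z))\to\infty$ in $[1,\infty]$, and if the weak* limits in
\begin{equation}\label{defnu}
\nu_z:=\lim_{n\to\infty}\,\lim_{s\downarrow\beta}\,\mu_{h^n(z),s}
\end{equation}
exist. The measure $\mu_{w,s}-e^{-s}R\mu_{w,s}$ has mass $1/f_s(w)$, so $\nu_z$ is a $\beta$-conformal probability measure. Since $\mu_{w,s}$ is continuous in $s>g(w)$, the inner limit can be taken through rational values. Hence the $\beta$-regular points form a Borel set, on which $z\mapsto\nu_z$ is Borel. We write $\partial_\beta Z$ for the set of those limits $\omega=\nu_z$ such that $\nu_w=\omega$ for $\omega$-almost all $w$.

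\begin{thm}\label{main}
Suppose that $h$ is a surjective local homeomorphism of a compact metrisable space $Z$.
\begin{enumerate}
\item\label{ma} Let $\beta\in\R$. Then $\partial_\beta Z$ is a Borel subset of $K_\beta$. Consider the pairs of measures $\varepsilon$ on $Z$ and $\eta$ on $\partial_\beta Z$ such that $\int f_\beta\,d\varepsilon+\eta(\partial_\beta Z)=1$. Taking
\[
\mu=\sum_{n=0}^\infty e^{-\beta n}R^n\varepsilon+\int_{\partial_\beta Z}\omega\,d\eta(\omega)
\]
in \eqref{state} gives an affine bijection of these pairs onto the KMS$_\beta$ states of $(\TT(X(E)),\alpha)$. For the inverse, $\varepsilon=\mu-e^{-\beta}R\mu$, and $\eta$ is the image of $\lim_ne^{-\beta n}R^n\mu$ under $z\mapsto\nu_z$. The extremal states are the $\phi_{z,\beta}$ for $z\in Z_\beta$ and the states with measures in $\partial_\beta Z$.
\item\label{mb} For all but countably many $\beta$, the set $\{\phi_\varepsilon:\varepsilon\in\Sigma_\beta\}$ is weak* dense in the KMS$_\beta$ simplex, and every extremal KMS$_\beta$ state is a limit of point states $\phi_{z_n,\beta}$.
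\item\label{mc} Every KMS$_\beta$ state has the form $\phi_\varepsilon$ if and only if $\beta$ is not in the set $S$ of \eqref{defS}. In that case $Z_\beta$ is compact, $\varepsilon\mapsto\phi_\varepsilon$ is a homeomorphism, and the KMS$_\beta$ simplex is affinely homeomorphic to the set of probability measures on $Z_\beta$.
\end{enumerate}
\end{thm}

The proof of \eqref{mc} does not use metrisability. For $\beta>\beta_c$ we have $\beta\notin S$ and $Z_\beta=Z$, so \eqref{mc} contains \cite[Theorem~5.1]{AHR}.

The main step is the following convergence result. Off $Z_\beta$ it is an Abel-summation form of the Chacon-Ornstein theorem, and on $Z_\beta$ we use the last-exit decomposition from the theory of transient Markov chains. We need Hopf's maximal lemma \cite{Kre}: if $P$ is a positive contraction on $L^1(\nu)$ and $w\in L^1(\nu)$ is real, then $w$ has nonnegative integral over the set $\{\sup_N\sum_{k=0}^NP^kw>0\}$.

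\begin{prop}\label{limit}
Suppose that $\nu$ is a $\beta$-conformal probability measure. Then $\nu$-almost every point is $\beta$-regular, and $\nu=\int\nu_z\,d\nu(z)$.
\end{prop}

\begin{proof}
Write $P=e^{-\beta}L$. For bounded Borel functions $u$ and $v$, conformality gives
\begin{equation}\label{dual}
\int u\,(v\circ h^n)\,d\nu=\int(P^nu)\,v\,d\nu.
\end{equation}
Thus $P$ extends to a positive contraction on $L^1(\nu)$. Also, inverse images of null sets are null, so a property which holds almost everywhere holds along almost every forward orbit. By Lemma~\ref{basic}\eqref{ae}, this applies to the property $g\leq\beta$. With $1/\infty=0$, \eqref{dual} gives
\[
\sum_{n=0}^\infty\int\frac1{f_\beta\circ h^n}\,d\nu=\sum_{n=0}^\infty\int_{Z_\beta}\frac{P^n1}{f_\beta}\,d\nu=\nu(Z_\beta)\leq1,
\]
and hence
\begin{equation}\label{escape}
f_\beta(h^n(z))\to\infty\quad\text{for almost all $z$.}
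\end{equation}

Let $\II$ be the $\sigma$-algebra of Borel sets $B$ with $h^{-1}(B)=B$, and let $\EE$ be the conditional expectation onto $\II$. For a bounded real Borel function $u$, $s\geq\beta$ and $z\in Z_s$, we set
\[
Q_su(z):=\int u\,d\mu_{z,s}=\frac1{f_s(z)}\sum_{k=0}^\infty q^kP^ku(z),\quad\text{where $q=e^{\beta-s}$.}
\]
On $Z_\beta$ we have $Q_su\to Q_\beta u$ as $s\downarrow\beta$, by dominated convergence. We claim that
\begin{align}
\lim_{s\downarrow\beta}Q_su(z)&=\EE u(z)\quad\text{for almost all $z\notin Z_\beta$, and}\label{cons}\\
\lim_{n\to\infty}Q_\beta u(h^n(z))&=\EE u(z)\quad\text{for almost all $z\in\textstyle\bigcap_nh^{-n}(Z_\beta)$.}\label{diss}
\end{align}

First take $u=v+w-Pw$, where $v,w$ are bounded and $v$ is $\II$-measurable. Then $\EE u=v$ by \eqref{dual}, and $Q_sv=v$ because $v\circ h=v$. The identity $\sum_kq^kP^k(w-Pw)=w-(1-q)\sum_kq^kP^k(Pw)$ gives
\[
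|Q_su(z)-v(z)|\leq\frac{\|w\|_\infty}{f_s(z)}+(1-q)\|Pw\|_\infty .
\]
This proves \eqref{cons} for such $u$. Taking $s=\beta$ and using \eqref{escape} proves \eqref{diss}.

These functions $u$ are dense in $L^1(\nu)$. Indeed, if $k\in L^\infty(\nu)$ annihilates every $w-Pw$, then \eqref{dual} implies that $k=k\circ h$ almost everywhere. So $k$ agrees almost everywhere with the $\II$-measurable function $\limsup_nk\circ h^n$. If $k$ also annihilates every $v$, then $k=0$.

Next we show that for bounded $u\geq0$ and $\lambda>0$ we have
\begin{align}
\lambda\,\nu\big(\{z:\textstyle\sup_{s>\beta}Q_su(z)>\lambda\}\big)&\leq\|u\|_1,\label{max1}\\
\lambda\,\nu\big(\textstyle\bigcup_nh^{-n}(\{z\in Z_\beta:Q_\beta u(z)>\lambda\})\big)&\leq\|u\|_1.\label{max2}
\end{align}
If $s>\beta$ and $Q_su(z)>\lambda$, then $\sum_kq^kP^k(u-\lambda)(z)>0$. This sum is a weighted average of the partial sums $\sum_{k=0}^NP^k(u-\lambda)(z)$, so one of them is positive. Thus \eqref{max1} follows from Hopf's lemma applied to $u-\lambda$.

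For \eqref{max2}, fix $M$ and set
\[
B=\{z:f_\beta(z)\leq M,\ Q_\beta u(z)>\lambda\},\qquad B'=B\setminus\bigcup_{n\geq1}h^{-n}(B).
\]
The sets $h^{-n}(B')$ are disjoint. By \eqref{escape}, almost every orbit visits $B$ only finitely often, so they cover $\bigcup_nh^{-n}(B)$ up to a null set. Two applications of \eqref{dual} now give
\[
\lambda\,\nu\Big(\bigcup_nh^{-n}(B)\Big)=\lambda\int_{B'}f_\beta\,d\nu\leq\sum_n\int_{B'}P^nu\,d\nu=\sum_n\int_{h^{-n}(B')}u\,d\nu\leq\|u\|_1.
\]
Letting $M\to\infty$ gives \eqref{max2}.

Now let $u$ be any bounded real Borel function, and take $u'$ in the dense set above. We apply \eqref{max1} and \eqref{max2} to $|u-u'|$, and Markov's inequality to $\EE|u-u'|$. They show that, in each of \eqref{cons} and \eqref{diss}, the upper limit of the error exceeds $2\lambda$ only on a set of measure at most $2\|u-u'\|_1/\lambda$. Since $\|u-u'\|_1$ can be made arbitrarily small, the claim follows.

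The function $\EE u$ is constant along orbits, and an orbit which leaves $Z_\beta$ never returns. So the claim implies that, for almost all $z$, the inner limits in $\lim_n\lim_{s\downarrow\beta}Q_su(h^n(z))$ exist and the outer limit is $\EE u(z)$. Letting $u$ run through a countable dense subset of $C(Z,\R)$ shows that almost every $z$ is $\beta$-regular, with $\int u\,d\nu_z=\EE u(z)$. Integrating over $z$ gives $\nu=\int\nu_z\,d\nu(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a countable dense subset $\mathcal D$ of $C(Z,\R)$.

For \eqref{ma} we adapt the argument of Krylov and Bogolyubov for invariant measures (see \cite{Ox}). For $u\in\mathcal D$, let $\bar u(z)=\int u\,d\nu_z$ when $z$ is $\beta$-regular, and $\bar u(z)=0$ otherwise. If $\omega$ is a $\beta$-conformal probability measure, then $\int\bar u\,d\omega=\int u\,d\omega$ by Proposition~\ref{limit}. Hence
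\[
V_u(\omega):=\int\bar u^2\,d\omega-\Big(\int u\,d\omega\Big)^2
\]
is the variance of $\bar u$ with respect to $\omega$. So $V_u(\omega)\geq0$, and $\omega\in\partial_\beta Z$ if and only if $V_u(\omega)=0$ for all $u\in\mathcal D$. In particular, $\partial_\beta Z$ is Borel.

For any $\beta$-conformal measure $\nu$, Proposition~\ref{limit} gives
\[
\int V_u(\nu_z)\,d\nu(z)=\int\bar u^2\,d\nu-\int\bar u^2\,d\nu=0.
\]
Thus $\nu_z\in\partial_\beta Z$ for almost all $z$, and the image $\eta$ of $\nu$ under $z\mapsto\nu_z$ satisfies $\nu=\int\omega\,d\eta(\omega)$. Conversely, let $\eta$ be any measure on $\partial_\beta Z$. Then $\nu=\int\omega\,d\eta(\omega)$ is $\beta$-conformal. The map $z\mapsto\nu_z$ carries each $\omega\in\partial_\beta Z$ to the point mass at $\omega$, and so it carries $\nu$ to $\eta$. Together with \eqref{wold}, this gives the bijection and its inverse. The map $(\varepsilon,\eta)\mapsto f_\beta\varepsilon+\eta$ identifies our pairs affinely with the probability measures on the standard Borel space $Z_\beta\sqcup\partial_\beta Z$, and the extreme ones are the point masses. This proves \eqref{ma}.

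For $u\in\mathcal D$, the function $m_u(\beta)=\max\{\int u\,d\mu:\mu\in K_\beta\}$ is nondecreasing on $[\min g,\infty)$, and hence has countably many discontinuities. By Corollary~\ref{extremes}, it suffices to prove the conclusion of \eqref{mb} when $\beta>\min g$ and every $m_u$ is continuous at $\beta$. The set $K':=\bigcup_{s<\beta}K_s$ is convex, and each $u\in\mathcal D$ has the same supremum on $K'$ as on $K_\beta$. By the Hahn-Banach theorem, $K'$ is dense in $K_\beta$. For $\mu\in K_s$ with $s<\beta$ we have $e^{-\beta n}R^n\mu\leq e^{(s-\beta)n}\mu\to0$, as in the cooling lemma of \cite{EL}. So the KMS$_\beta$ state with measure $\mu$ is some $\phi_\varepsilon$, and these states are dense. Each $\phi_\varepsilon=\int f_\beta(z)\phi_{z,\beta}\,d\varepsilon(z)$ lies in the closed convex hull of the point states, so the rest of \eqref{mb} follows from Milman's converse to the Krein-Milman theorem.

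The first assertion in \eqref{mc} follows from \eqref{wold} and Proposition~\ref{spectrum}. For $\beta\notin S$, the map $\mu\mapsto\mu-e^{-\beta}R\mu$ is a continuous bijection of the compact set $K_\beta$ onto $\Sigma_\beta$, and hence a homeomorphism. Since $Z_\beta$ is compact and $f_\beta$ is continuous on it, $\varepsilon\mapsto f_\beta\varepsilon$ is an affine homeomorphism of $\Sigma_\beta$ onto the probability measures on $Z_\beta$.
\end{proof}

The next example shows that the exceptional sets in \eqref{mb} and \eqref{mc} cannot be made smaller in general.

\begin{example}
Suppose that $T$ is a nonempty compact metric space and $t:T\to[0,\infty)$ is continuous. Choose an integer $D$ with $\ln D>\max t$. Let $V$ be the compact set of pairs $(x,d)\in T\times\{1,D\}^{\Z}$ such that
\[
\Big|\sum_{k=m}^{n}\big(\ln d_k-t(x)\big)\Big|\leq\ln D\quad\text{for all $m\leq n$.}
\]
Every $x$ occurs: take $d_k=D^{\lfloor(k+1)\theta\rfloor-\lfloor k\theta\rfloor}$ with $\theta=t(x)/\ln D$. Let $\sigma$ be the left shift, and define a surjective local homeomorphism of $V\times\T$ by $h(x,d,w)=(x,\sigma(d),w^{d_0})$. Then $|h^{-n}(x,d,w)|=d_{-1}\cdots d_{-n}$, and so $I(x,d,w)=(t(x),\infty)$. Thus $S=t(T)$, which can be any nonempty compact subset of $[0,\infty)$.

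Now suppose that $x$ is isolated in $T$ and that $\beta=t(x)$. The fibre over $x$ is clopen, and it and its complement are invariant. It carries a $\beta$-conformal probability measure by Proposition~\ref{spectrum}. It misses $Z_\beta$, so every $\phi_\varepsilon$ vanishes on its characteristic function, and density fails at $\beta$. Given a bounded sequence $t_j\geq0$, we can take for $T$ the closure of $\{(1/j,t_j):j\geq1\}$ and for $t$ the second coordinate. Then density fails at every $t_j$.
\end{example}

\section{Shifts on the path spaces of topological graphs}\label{sec:graphs}

From now on a \emph{graph} is a topological graph $F=(F^0,F^1,r,s)$ in which $F^0$ and $F^1$ are compact, metrisable and totally disconnected, and the local homeomorphism $s$ is surjective. An edge $e$ goes from $s(e)$ to $r(e)$, and paths $e_1e_2\cdots$ satisfy $s(e_i)=r(e_{i+1})$. Our graphs will be specified by finitely many continuous maps defined on clopen sets of vertices, each giving an edge from $v$ to the image of $v$.

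We define $L_F$ on $C(F^0)$ by $L_Fu(v)=\sum_{s(e)=v}u(r(e))$. Using $L_F$ in place of $L$, we define $f_\beta(v)$, $I(v)$ and conformal measures on $F^0$. Thus $f_\beta(v)$ is the sum of $e^{-\beta|\lambda|}$ over the finite paths $\lambda$ with source $v$.

\begin{lemma}\label{paths}
Suppose that $F$ is a graph in which $r$ is surjective. Let $h$ be the shift on the infinite-path space $Z=F^\infty$, and define $\rho:Z\to F^0$ by $\rho(z)=r(z_1)$. Then $h$ is a surjective local homeomorphism, $\rho$ is a continuous surjection, and $I(z)=I(\rho(z))$. The map $\nu\mapsto\rho_*\nu$ is an injection of the $\beta$-conformal measures on $Z$ into those on $F^0$. If the ranges of the paths with source $v$ are dense for every vertex $v$, then $h$ is minimal.
\end{lemma}

\begin{proof}
If $s$ is injective on an open set $U\subset F^1$, then $h$ is a homeomorphism of $\{z:z_1\in U\}$ onto $\rho^{-1}(s(U))$. Surjectivity of $h$ and $\rho$ follows from that of $s$ and $r$. The set $h^{-n}(z)$ consists of the paths $\lambda z$ with $|\lambda|=n$ and $s(\lambda)=\rho(z)$. Thus $L(u\circ\rho)=(L_Fu)\circ\rho$, so $I(z)=I(\rho(z))$ and $\rho_*$ preserves conformality. If $u\in C(Z)$ depends only on the first $n$ edges, then $L^nu$ is a function of $\rho(z)$. Hence $\int u\,d\nu=e^{-\beta n}\int L^nu\,d\nu$ is determined by $\rho_*\nu$, and such functions $u$ are dense.

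For the last assertion, take $z\in Z$ and a nonempty open set $U$ of paths of length $n$. Since $s(U)$ is open, there is a path $\lambda$ from $\rho(z)$ to $s(\lambda')$ for some $\lambda'\in U$. Then $\lambda'\lambda z$ lies in the backward orbit of $z$ and in the cylinder set of $U$.
\end{proof}

We shall repeatedly enlarge a graph as follows. Suppose that it has vertex set $W$, that $\Xi$ is compact, metrisable and totally disconnected, and that $\tau:\Xi\to\Xi$ and $\kappa:\Xi\to W$ are continuous. To \emph{attach} $(\Xi,\tau,\kappa)$, we take the vertex set $W\sqcup\Xi$, and add edges from each $\xi\in\Xi$ to $\tau(\xi)$ and to $\kappa(\xi)$. This does not change $f_\beta$ on $W$, and
\begin{equation}\label{comb}
f_\beta(\xi)=\sum_{n=0}^\infty e^{-\beta n}\big(1+e^{-\beta}f_\beta(\kappa(\tau^n\xi))\big)\quad\text{for $\xi\in\Xi$.}
\end{equation}
The new operator $L_F$ fixes $\chi_\Xi$, so for $\beta>0$ every $\beta$-conformal measure vanishes on $\Xi$. Thus attaching creates no new $\beta$-conformal measures for $\beta>0$.

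For $\Omega\subset Y\times\R$ we write $\Omega_y$ for the section $\{\beta:(y,\beta)\in\Omega\}$. We write $\Z_2$ for the $2$-adic integers.

\begin{prop}\label{model}
Suppose that $Y$ is compact, metrisable and totally disconnected, and that $b>0$. Let $\Omega\subset Y\times\R$ be an $F_\sigma$ set whose sections are half-lines with $(b,\infty)\subset\Omega_y\subset(0,\infty)$. Then there is a graph whose vertex set is a topological disjoint union $W=W_0\sqcup(Y\times\Z_2)$, and which has the following properties.
\begin{enumerate}
\item\label{moda} $I(y,c)=\Omega_y$ for all $(y,c)\in Y\times\Z_2$.
\item\label{modb} There is a closed nowhere dense set $\Phi\subset W_0$ such that $I(v)=(b,\infty)$ on $\Phi$ and $I(v)=(0,\infty)$ on $W_0\setminus\Phi$. Some $v_0\in W_0$ has $f_\beta(v_0)=(1-e^{-\beta})^{-1}$ for all $\beta>0$.
\item\label{modc} For each $\beta>0$ there is at most one $\beta$-conformal probability measure.
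\end{enumerate}
\end{prop}

We first encode $\Omega$, including the end-points of its sections, by a sequence of locally constant functions.

\begin{lemma}\label{thresholds}
For $\Omega$ as in Proposition~\ref{model}, there are locally constant functions $t_k:Y\to(-\infty,b]$ and numbers $\delta_k>0$, for $k\in\N$, such that
\begin{enumerate}
\item\label{tha} if $\beta\in\Omega_y$, then $t_k(y)+\delta_k\leq\beta$ for all but finitely many $k$;
\item\label{thb} if $\beta\notin\Omega_y$, then $t_k(y)\geq\beta$ for infinitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Omega$ as an increasing union of compact sets $C_i\supset Y\times\{b+1\}$, and let $u_i(y)=\min\{\beta:(y,\beta)\in C_i\}$. The $u_i$ are bounded and lower semicontinuous, they decrease with $i$, and $\Omega_y=\bigcup_i[u_i(y),\infty)$. Since $Y$ is totally disconnected, there are locally constant functions $u_{i,m}$ which increase to $u_i$ as $m\to\infty$. After subtracting $2^{-m}$, we may assume that $u_{i,m}+2^{-m}\leq u_i$.

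Fix $i$ and $y$. Set $m_0=0$, and let $m_{j+1}$ be the least $m>m_j$ such that $u_{j,m}(y)>u_{i,m_j}(y)$; if there is no such $m$, we stop. Define $t_{i,m}(y)=u_{i,m}(y)$ if $m$ is one of the $m_j$, and $t_{i,m}(y)=-1$ otherwise. Each $t_{i,m}$ is determined by finitely many locally constant functions, and so is locally constant. There are two cases.

If the sequence $(m_j)$ is infinite, then $u_j(y)>u_{i,m_j}(y)\to u_i(y)$. Hence $\Omega_y=[u_i(y),\infty)$, and $t_{i,m_j}(y)\to u_i(y)$.

If it stops at $m_j$, then $u_j(y)\leq t_{i,m_j}(y)$. Hence $t_{i,m_j}(y)\in\Omega_y$, and $t_{i,m}(y)=-1$ for all $m>m_j$.

Suppose that $\beta\notin\Omega_y$. In both cases there exists $m$ with $t_{i,m}(y)\geq\beta$, and this is true for every $i$. Now suppose that $\beta\in\Omega_y$. The inequality $t_{i,m}(y)+2^{-m}\leq\beta$ holds for all $m$ when $u_i(y)\leq\beta$. Only finitely many $i$ have $u_i(y)>\beta$. They all belong to the second case, so for each of them the inequality fails for only finitely many $m$. We can therefore enumerate the pairs $(i,m)$ by $k$, and take $t_k=\min\{t_{i,m},b\}$ and $\delta_k=2^{-m}$. The truncation does not affect \eqref{thb}, because $\beta\notin\Omega_y$ implies $\beta\leq b$.
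\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
We build the graph in three layers. In the first, paths multiply at the rate $e^b$ for a prescribed time. The second delays the start of this growth. The third lets every point over $y$ reach all the delayed growths which Lemma~\ref{thresholds} prescribes for $y$.

\emph{The first layer.} Choose an integer $D>e^b$ such that $\theta:=b/\ln D$ is irrational; a large power of $2$ or of $3$ will do. For $k\in\Z$ let $x_k=\lfloor(k+1)\theta\rfloor-\lfloor k\theta\rfloor$. Let $\Theta\subset\{0,1\}^\N$ be the set of sequences all of whose subwords occur in $(x_k)$. This is a Sturmian shift, and so is minimal and uniquely ergodic \cite{PF}. In each of its words of length $n$, the number of $1$s is within $1$ of $n\theta$. Using an extra symbol $*$, we set
\[
v_0={*}{*}{*}\cdots\quad\text{and}\quad v_n=x_{-n}\cdots x_{-1}{*}{*}{*}\cdots\quad\text{for $n\geq1$.}
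\]
The closure of $\{v_n\}$ is $W_1:=\{v_n:n\in\N\}\sqcup\Theta$, and the shift $\sigma$ maps each of these two pieces into itself. We put $d(v)$ edges from $v$ to $\sigma(v)$, where $d(v)=D$ if $v$ begins with $1$ and $d(v)=1$ otherwise.

The number of paths of length $k$ with source $v$ lies between $D^{-1}e^{bk}$ and $De^{bk}$ when $v\in\Theta$, and also when $v=v_n$ with $n\geq k$. So on $\Theta$ the function $f_\beta$ is infinite for $\beta\leq b$ and bounded for $\beta>b$. For $\beta>0$ we also have
\begin{equation}\label{vn}
f_\beta(v_0)=\frac1{1-e^{-\beta}},\qquad f_\beta(v_n)\leq\frac{D^n}{1-e^{-\beta}},\qquad f_b(v_n)\geq\frac nD.
\end{equation}

Suppose that $\beta>0$ and that $\nu$ is a $\beta$-conformal measure on $W_1$. Its restrictions to the two pieces are then $\beta$-conformal. On the first piece, this says that
\[
d(v_1)\nu(\{v_1\})=(e^\beta-1)\nu(\{v_0\})\quad\text{and}\quad d(v_n)\nu(\{v_n\})=e^\beta\nu(\{v_{n-1}\})\quad\text{for $n\geq2$.}
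\]
The solution is unique up to a scalar. A nonzero solution is comparable to $e^{(\beta-b)n}$, so it is summable only if $\beta<b$. On the second piece, $e^{\beta n}\nu(\Theta)$ is the integral of the number of paths of length $n$, so $\nu(\Theta)=0$ unless $\beta=b$.

The Gottschalk-Hedlund theorem \cite[\S2.9]{KH} says that, for a minimal map of a compact metric space, a continuous function with bounded ergodic sums is a continuous coboundary. Applied to $\ln d-b$, it gives a continuous $u>0$ on $\Theta$ with $e^{-b}d=u/(u\circ\sigma)$. If $\nu$ is $b$-conformal on $\Theta$, then $u\nu$ is $\sigma$-invariant, and so is unique up to a scalar. Thus \eqref{modc} holds for $W_1$. It continues to hold when we attach the other two layers.

\emph{The second layer.} Take $t_k$ and $\delta_k$ from Lemma~\ref{thresholds}, and set $M_k=k\exp(2^{k+1}b)$. Let $t$ be one of the finitely many positive values of $t_k$. We claim that there are integers $m,n\geq k$ such that the decreasing function $\Gamma_{k,t}(\beta):=e^{-\beta(m+1)}f_\beta(v_n)$ satisfies
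\begin{equation}\label{switch}
\Gamma_{k,t}(t)\geq M_k\quad\text{and}\quad\Gamma_{k,t}(t+\delta_k)\leq1.
\end{equation}
First choose $m'\geq k$ with $e^{\delta_km'-b}\geq M_k$. By \eqref{vn}, we can choose $n\geq k$ with $e^{-b(m'+1)}f_b(v_n)\geq M_k$. Now let $m\geq m'$ be the least integer for which the second inequality in \eqref{switch} holds. If $m=m'$, then $\Gamma_{k,t}(t)\geq\Gamma_{k,t}(b)\geq M_k$. If $m>m'$, then $\Gamma_{k,t}(t+\delta_k)>e^{-(t+\delta_k)}$, and
\[
\Gamma_{k,t}(t)\geq e^{\delta_k(m+1)}\Gamma_{k,t}(t+\delta_k)\geq e^{\delta_km-t}\geq M_k.
\]
This proves the claim.

Let $\xi^\infty=(v_{\lfloor\sqrt i\rfloor})_{i\in\N}\in W_1^\N$. With $m,n$ as in the claim, let $\xi^{k,t}$ be the sequence obtained from $\xi^\infty$ by changing the entry with index $m$ to $v_n$. Let $\tau$ be the shift on $W_1^\N$, and let $W_2$ be the closure of the set of all $\tau^j\xi^\infty$ and $\tau^j\xi^{k,t}$. We attach $(W_2,\tau,\kappa)$, where $\kappa(\xi)=\xi_0$. For $\beta>0$, \eqref{comb} and \eqref{vn} give $f_\beta(\xi^\infty)<\infty$ and
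\begin{equation}\label{xikt}
\Gamma_{k,t}(\beta)\leq f_\beta(\xi^{k,t})\leq f_\beta(\xi^\infty)+\Gamma_{k,t}(\beta)<\infty.
\end{equation}
So all the $\tau^j\xi^\infty$ and $\tau^j\xi^{k,t}$ have half-line $(0,\infty)$.

Consider a convergent sequence of these points. We may assume that $j$ is constant or tends to $\infty$, and that the superscript is constant or has $k\to\infty$. If $j$ is constant, then the limit is again one of these points, because $m\geq k$. If $j\to\infty$, then each fixed entry is some $v_l$ with $l\to\infty$, because $n\geq k$. The limit then lies in $\Theta^\N$, and \eqref{comb} shows that its half-line is $(b,\infty)$. Thus \eqref{modb} holds for $W_0=W_1\sqcup W_2$ and $\Phi=\Theta\sqcup(W_2\cap\Theta^\N)$.

\emph{The third layer.} We attach $Y\times\Z_2$, with $\tau(y,c)=(y,c+1)$ and
\[
\kappa(y,c)=\begin{cases}\xi^{k,t_k(y)}&\text{if $c\equiv2^k\pmod{2^{k+1}}$ and $t_k(y)>0$,}\\ \xi^\infty&\text{if there is no such $k$.}\end{cases}
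\]
The map $\kappa$ is locally constant where $c\neq0$. It is continuous at $c=0$ because $\xi^{k,t}$ and $\xi^\infty$ have the same first $k$ entries.

If $\beta\in\Omega_y$, then Lemma~\ref{thresholds}\eqref{tha}, \eqref{switch} and \eqref{xikt} show that $f_\beta\circ\kappa$ is bounded on $\{y\}\times\Z_2$. So $f_\beta(y,c)<\infty$ by \eqref{comb}. Now suppose that $\beta>0$ and $\beta\notin\Omega_y$, so that $\beta\leq b$. There are infinitely many $k$ with $t_k(y)\geq\beta$. For each of them, there exists $0\leq j<2^{k+1}$ with $c+j\equiv2^k\pmod{2^{k+1}}$, and the $j$th term in \eqref{comb} gives
\[
f_\beta(y,c)\geq\exp(-2^{k+1}b)\,\Gamma_{k,t_k(y)}(\beta)\geq\exp(-2^{k+1}b)M_k=k.
\]
Thus $f_\beta(y,c)=\infty$. This is automatic for $\beta\leq0$, and so we have proved \eqref{moda}.
\end{proof}

\section{The possible phase diagrams}\label{sec:phase}

We can now say which families of sets $Z_\beta$ occur in Theorem~\ref{main} for minimal maps. We leave out homeomorphisms, for which every $I(z)$ is $(0,\infty)$.

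\begin{thm}\label{phase}
Suppose that $Y$ is a nonempty compact metrisable space, and that $\Omega$ is a subset of $Y\times\R$ whose sections $\Omega_y$ are half-lines. Then the following are equivalent.
\begin{enumerate}
\item\label{pa} There are a minimal, non-injective, surjective local homeomorphism $h$ of a compact Hausdorff space $Z$ and a continuous surjection $p:Z\to Y$ such that $I(z)=\Omega_{p(z)}$ for all $z\in Z$.
\item\label{pb} The set $\Omega$ is an $F_\sigma$. It has a smallest section, which is an open half-line $(b,\infty)$. It has a largest section $J$, whose end-point $a$ is positive, and $\{y:\Omega_y=J\}$ is dense in $Y$.
\end{enumerate}
When these conditions hold, we can arrange that $Z$ is the Cantor set, and that $(\OO(X(E)),\alpha)$ has exactly one KMS$_\beta$ state for each $\beta\in[a,b]$ and none for other $\beta$.
\end{thm}

\begin{proof}
Suppose that \eqref{pa} holds. Then $\Omega$ is the union of the images under $p\times\id$ of the compact sets $\{(z,\beta):0\leq\beta\leq n,\ f_\beta(z)\leq n\}$. Corollary~\ref{extremes} gives the smallest and largest sections. Since $I(w)\supset I(h(w))$, the set $\{z:I(z)=J\}$ contains a backward orbit. So it is dense, and hence so is its image in $Y$. The set $U=\{z:|h^{-1}(z)|\geq2\}$ is open and nonempty, and by minimality finitely many of the open sets $h^n(U)$ cover $Z$. So there exists $N$ such that $|h^{-N}(z)|\geq2$ for all $z$ (compare \cite[Lemma~3.2]{GHK}). Thus $a\geq N^{-1}\ln2$, and \eqref{pb} holds.

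Now suppose that \eqref{pb} holds. We shall construct $h$ and $p$ so that $Z$ is metrisable and totally disconnected, and so that there is at most one $\beta$-conformal probability measure for each $\beta>0$. This will suffice. Indeed, $g$ then has maximum $b$ and takes its minimum $a$ on a dense set, so $S=[a,b]$, and Proposition~\ref{spectrum} gives the assertion about $\OO(X(E))$. If $z$ were an isolated point, the open sets $\{h^n(z)\}$ would cover $Z$, so that $Z$ would be finite and $h$ injective. Hence $Z$ is a Cantor set.

\emph{Two reductions.} Choose a continuous surjection of the Cantor set onto $Y$, and let $Y'$ be the closure of the inverse image of $\{y:\Omega_y=J\}$. Then $Y'$ maps onto $Y$, and the pull-back of $\Omega$ to $Y'$ satisfies \eqref{pb}. So we may assume that $Y$ is totally disconnected.

Next, given $h$ and an integer $M\geq1$, define $h'$ on $Z\times\{1,\dots,M\}$ by $h'(z,i)=(z,i+1)$ for $i<M$ and $h'(z,M)=(h(z),1)$. If $h$ is minimal and non-injective, then so is $h'$. Since $(h')^M=h\times\id$ and the numbers of preimages increase under iteration, we have $I(z,i)=M^{-1}I(z)$. A $\beta$-conformal measure for $h'$ is determined by its restriction to $Z\times\{1\}$, which is $M\beta$-conformal for $h$. So it suffices to realise the set with sections $M\Omega_y$, and we may assume that $e^a\geq4$.

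\emph{A graph over $Y$.} Let $Y_0$ be a countable dense subset of $\{y:\Omega_y=J\}$. We apply Proposition~\ref{model} to $\Omega\cup(Y_0\times\{a\})$, and write $f^0_\beta$ and $I^0$ for the functions and half-lines of the resulting graph. The set $W_a:=\{w\in W:f^0_a(w)<\infty\}$ contains $W_0\setminus\Phi$ and $Y_0\times\Z_2$, and so is dense in $W$.

Choose $y_\infty$ with $\Omega_{y_\infty}=(b,\infty)$, and a sequence $y_i\in Y_0$ converging to $y_\infty$. Write the open set $W_0\setminus\Phi$ as a disjoint union of a sequence of clopen sets $U_i$. Define $p_0:W\to Y$ to be $y_i$ on $U_i$, $y_\infty$ on $\Phi$, and the coordinate projection on $Y\times\Z_2$. Then $p_0$ is a continuous surjection, and
\begin{equation}\label{labels}
I^0(v)\cap J=\Omega_{p_0(v)}
\end{equation}
for all $v\in W$. It remains to make the graph minimal in a way which intersects every half-line with $J$.

\emph{A vertex with dense descendants.} Choose a refining sequence of finite clopen partitions of $W$, starting with $\{W\}$, whose meshes tend to $0$. Their cells form a tree. Choose a point of $W_a$ in each cell, taking $v_0$ at the root. Take an infinite walk along the edges of the tree which starts at the root and visits every cell, and let $u_0=v_0,u_1,u_2,\dots$ be the chosen points along the walk. Then $\{u_i\}$ is dense in $W$. Along any subsequence of steps, either one edge of the tree recurs infinitely often or the diameters of the cells tend to $0$. Hence every limit point of the pairs $(u_i,u_{i+1})$ lies in $W_a\times W_a$ or on the diagonal.

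Choose $0=n_0<n_1<\cdots$ such that $n_{i+1}-n_i\to\infty$ and $\sum_{n\geq n_i}e^{-an}f_a^0(u_i)\leq2^{-i}$ for $i\geq1$. Set $w_n=u_i$ for $n_i\leq n<n_{i+1}$. Then
\[
A:=\sum_{n=0}^\infty e^{-an}\big(1+e^{-a}f^0_a(w_n)\big)\leq(1-e^{-a})^{-2}+1<3,
\]
and so $0<e^{-a}A<1$. If $a\in J$, we set $d_n=0$ for all $n$. If $a\notin J$, we use the greedy expansion in base $e^a$ to choose $d_n\in\{0,\dots,\lfloor e^a\rfloor\}$ such that
\begin{equation}\label{digits}
e^{-a}A+\sum_{n=0}^\infty d_ne^{-a(n+1)}=1.
\end{equation}

Let $o$ be the sequence $((w_n,d_n))_{n\in\N}$, and let $\Xi$ be the closure of its orbit under the shift $\tau$ on $(W\times\{0,\dots,\lfloor e^a\rfloor\})^\N$. Let $\kappa(\xi)$ be the $W$-component of $\xi_0$. Attaching $(\Xi,\tau,\kappa)$ gives a graph $F_0$ with vertex set $V=W\sqcup\Xi$. We keep the notation $f^0_\beta$ and $I^0$ for this graph, and extend $p_0$ by $p_0(\xi)=p_0(\kappa(\xi))$.

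We claim that \eqref{labels} holds on $\Xi$ as well. Since $n_{i+1}-n_i\to\infty$, there are three possibilities for the sequence $(\kappa(\tau^n\xi))_n$: it is a tail of $(w_n)$, or it takes two values which both lie in $W_a$, or it is constant. In the first two cases, \eqref{comb} shows that $I^0(\xi)$ and $I^0(\kappa(\xi))$ both contain $a$. In the third case they are equal. So $I^0(\xi)\cap J=I^0(\kappa(\xi))\cap J$ in every case, and the claim follows.

We also have $f^0_a(o)=A$. Some $w_n$ lies in the open set $Y\times\Z_2$, where every half-line is contained in $[a,\infty)$, and so $f^0_\beta(o)=\infty$ for $\beta<a$.

\emph{Edges back to $o$.} Let $\ell=1$ on $W$, and for $\xi\in\Xi$ let $\ell(\xi)$ be $1$ plus the integer component of $\xi_0$. We form a graph $F$ from $F_0$ by adding $\ell(v)$ edges from each $v\in V$ to $o$. The paths from $v$ which use a new edge at their final step, and at no other, have total weight
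\[
B_\beta(v):=\sum_{n=0}^\infty e^{-\beta(n+1)}L_{F_0}^n\ell(v),
\]
and $f^0_\beta(v)\leq e^\beta B_\beta(v)\leq\|\ell\|_\infty f^0_\beta(v)$. Cutting a path after each new edge gives the renewal equation
\[
f_\beta(v)=f^0_\beta(v)+B_\beta(v)\Big(\sum_{j=0}^\infty B_\beta(o)^j\Big)f^0_\beta(o)
\]
for the graph $F$. So $f_\beta(v)$ is finite if and only if $f^0_\beta(v)<\infty$ and $B_\beta(o)<1$. Now
\[
B_\beta(o)=e^{-\beta}f^0_\beta(o)+\sum_{n=0}^\infty d_ne^{-\beta(n+1)}
\]
is infinite for $\beta<a$, and is finite and strictly decreasing on $[a,\infty)$. Its value at $a$ is less than $1$ if $a\in J$, and equals $1$ by \eqref{digits} if $a\notin J$. Thus $B_\beta(o)<1$ exactly when $\beta\in J$, and \eqref{labels} gives $I(v)=\Omega_{p_0(v)}$ for all $v\in V$.

Every vertex has an edge to $o$. From $o$ there are paths to all the $\tau^n(o)$ and all the $w_n$, and these vertices are dense in $V$. In particular, the compact set $r(F^1)$ is all of $V$. By Lemma~\ref{paths}, the shift $h$ on $Z=F^\infty$ is minimal, and $p=p_0\circ\rho$ is a continuous surjection with $I(z)=\Omega_{p(z)}$. Since $o$ emits more than one edge, $h$ is not injective.

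\emph{Uniqueness.} Suppose that $\beta>0$ and that $\nu$ is a nonzero $\beta$-conformal measure for $F$, scaled so that $\int\ell\,d\nu=e^\beta$. Let $R_0$ be the adjoint of $L_{F_0}$. Since $L_Fu=L_{F_0}u+u(o)\ell$, we have $\nu-e^{-\beta}R_0\nu=\delta_o$. The decomposition \eqref{wold} for $R_0$ gives
\[
\nu=\sum_{n=0}^\infty e^{-\beta n}R_0^n\delta_o+\nu',
\]
where $\nu'$ is $\beta$-conformal for $F_0$. Integrating $\ell$ shows that $\int\ell\,d\nu'=e^\beta(1-B_\beta(o))$. Since $\ell\geq1$ and $\nu'(\Xi)=0$, Proposition~\ref{model}\eqref{modc} implies that this number determines $\nu'$, and hence $\nu$. By Lemma~\ref{paths}, $h$ has at most one $\beta$-conformal probability measure.
\end{proof}

\begin{remark}
For the maps just constructed, we can also describe the topology of every KMS simplex of $\TT(X(E))$. For $\beta\notin[a,b]$ it is given by Theorem~\ref{main}\eqref{mc}. For $\beta\in[a,b]$, uniqueness and \eqref{wold} show that $\mu\mapsto\mu-e^{-\beta}R\mu$ is a continuous affine bijection, and hence a homeomorphism, of $K_\beta$ onto $\{\varepsilon:\int f_\beta\,d\varepsilon\leq1\}$. For general $h$ and $\beta\in S$, we do not claim that the bijection in Theorem~\ref{main}\eqref{ma} is continuous.
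\end{remark}

\section{The possible critical inverse temperatures}\label{sec:crit}

The point state at $z$ disappears at the critical inverse temperature $g(z)$, and the series $f_{g(z)}(z)$ may diverge or converge. So $g(Z)$ is the union of the sets
\[
C_{\rm div}=\{g(z):f_{g(z)}(z)=\infty\}\quad\text{and}\quad C_{\rm conv}=\{g(z):f_{g(z)}(z)<\infty\}.
\]
We do not have an analogue of Theorem~\ref{phase} for maps which are not minimal, but we can determine the possibilities for these two sets in general. We use two standard facts from \cite[\S14]{Kec}. Images of Borel sets under Borel maps between Polish spaces are analytic. If $C$ is a Cantor set, then every analytic subset of a Polish space $T$ is the projection of a $G_\delta$ subset of $T\times C$.

\begin{cor}\label{analytic}
Suppose that $A$ and $A'$ are subsets of $[0,\infty)$. Then the following are equivalent.
\begin{enumerate}
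\item\label{ca} There is a surjective local homeomorphism of a nonempty compact metrisable space for which $C_{\rm div}=A$ and $C_{\rm conv}=A'$.
\item\label{cb} The sets $A$ and $A'$ are analytic, $0\notin A'$, and $A\cup A'$ has a least element $a$ and a greatest element $b$, with $b\in A$.
\end{enumerate}
If $a>0$, the map can be taken to be a minimal map of the Cantor set for which $\OO(X(E))$ has exactly one KMS$_\beta$ state for each $\beta\in[a,b]$.
\end{cor}

\begin{proof}
The functions $g$ and $z\mapsto f_{g(z)}(z)$ are Borel, and $f_0=\infty$. So \eqref{ca} implies \eqref{cb} by Corollary~\ref{extremes}.

Suppose that \eqref{cb} holds. Let $J=[a,\infty)$ if $a\in A'$, and $J=(a,\infty)$ otherwise. Choose disjoint Cantor sets $C,C'\subset[0,1]$, and $G_\delta$ sets $G\subset[a,b]\times C$ and $G'\subset[a,b]\times C'$ which project onto $A$ and $A'$. On $Y=[a,b]\times[0,1]$, define
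\[
\Omega_{(t,x)}=\begin{cases}(t,\infty)&\text{if $(t,x)\in G$,}\\ [t,\infty)&\text{if $(t,x)\in G'$,}\\ J&\text{otherwise.}\end{cases}
\]
Then $\Omega$ is the union of the three $F_\sigma$ sets
\[
\{(t,x,\beta):\beta>t\},\quad\{(t,x,\beta):x\in C',\ \beta\geq t,\ \beta\in J\},\quad\big(Y\setminus(G\cup G')\big)\times J.
\]
Its sections are exactly the $(t,\infty)$ for $t\in A$ and the $[t,\infty)$ for $t\in A'$. The smallest is $(b,\infty)$. The largest is $J$, and it occurs on a dense set because $C\cup C'$ is nowhere dense. So if $a>0$, Theorem~\ref{phase} gives the result.

If $b=0$, we take a one-point space. Finally, suppose that $0=a<b$, so that $0\in A$. We pull $\Omega$ back along a continuous surjection of the Cantor set onto $Y$, and apply Proposition~\ref{model}. The half-lines of the resulting graph are exactly the sections of $\Omega$. To make $r$ surjective, we identify $W$ with $W\times\{0\}$ in the one-point compactification of $W\times\N$. We then add an edge from each $(w,n+1)$ to $(w,n)$, and a loop at $\infty$. Now $I(w,n)=I(w)$ and $I(\infty)=(0,\infty)$, so no new half-lines appear, and Lemma~\ref{paths} gives \eqref{ca}.
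\end{proof}

Taking $A'=\emptyset$ shows that the possible sets $g(Z)$ of critical inverse temperatures are exactly the analytic subsets of $[0,\infty)$ which have a least and a greatest element.

\end{document}
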